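\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\bL}{\bar\Lambda}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Eigenvalue problem and the second derivative test:\\ a short proof of the Belkale--Kumar theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a connected semisimple complex algebraic group $G$ and a maximal compact subgroup $K$. Belkale and Kumar \cite{BK} characterized the tuples of adjoint $K$-orbits whose sum contains $0$. Their answer is a system of linear inequalities, indexed by a degeneration $\odot_0$ of the cup product on the varieties $G/P$. We prove their theorem by making the sum as short as possible and differentiating twice. The proof uses neither geometric invariant theory nor the convexity and stratification theorems for moment maps.

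\subsection{Eigenvalue problem}

The notation is explained in Sections \ref{notation} and \ref{levi}. Briefly, $\fh_+\subset i\fk$ is the dominant chamber, $\omega_P$ is the fundamental weight attached to a standard maximal parabolic subgroup $P$, and $[\bL_w]$, $w\in W^P$, are the Schubert classes of $G/P$. The class of a point is $[\bL_e]$.

\medskip
\noindent{\bf Theorem} (Belkale--Kumar). {\it For $h_1,\dots,h_s\in\fh_+$, conditions {\rm (A)} and {\rm (B)} are equivalent.
\begin{enumerate}
\item[\rm (A)] There are elements $k_j$ of the adjoint orbits $Kh_j$ with $k_1+\dots+k_s=0$.
\item[\rm (B)] Whenever $P$ is a standard maximal parabolic and $w_1,\dots,w_s\in W^P$ satisfy $[\bL_{w_1}]\odot_0\cdots\odot_0[\bL_{w_s}]=[\bL_e]$, we have
\begin{equation}\label{ineq}
\omega_P\Bigl(\sum_{j=1}^s w_j^{-1}h_j\Bigr)\le 0.
\end{equation}
\end{enumerate}}

The larger system indexed by nonzero cup products is due to Klyachko \cite{Kly} for $\SL(n)$ and to Berenstein--Sjamaar \cite{BS} in general. Belkale \cite{Be} for $\SL(n)$, and Kapovich--Leeb--Millson \cite{KLM} in general, cut it down to intersection number one. Theorem \ref{main} contains all these forms. Theorem \ref{invariants} is the companion result of \cite{BK} on invariants in tensor products.

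\subsection{Method of proof}

Suppose that (A) fails. Choose $k_j\in Kh_j$ so that $\xi=\sum k_j$ is dominant and as short as possible. Take any simple root that is positive on $\xi$, and let $P$ be the corresponding maximal parabolic, with Levi subgroup $L$ and nil-radical $\fu$. There are three steps.
\begin{enumerate}
\item By the first derivative test, each $k_j$ lies in $\fl$. It then determines a translated Schubert variety through the base point $\dot e$ of $G/P$.
\item By the second derivative test, $\fu$ is the direct sum of the positive spectral subspaces of the operators $\ad k_j$. These subspaces are the conormal spaces of the Schubert varieties, which are therefore transverse at $\dot e$, with codimensions adding up to $\dim G/P$.
\item On the $j$-th Schubert variety, the Rayleigh quotient of $k_j$ is smallest at $\dot e$. The sum of these quotients is the Rayleigh quotient of $\xi$, whose only maximum is at $\dot e$. So the varieties have no other common point.
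\end{enumerate}
This yields a tuple $(w_1,\dots,w_s)$ as in (B), and the left side of \eqref{ineq} for this tuple is $\omega_P(\xi)>0$.

\subsection{Relation to earlier proofs}

The proof in \cite[\S7]{BK} first passes from orbits to invariants. It then uses the Hilbert--Mumford criterion, Kempf's optimal one parameter subgroups, a theorem of Ramanan--Ramanathan, and an argument of Leeb--Millson for reaching a maximal parabolic. Ressayre \cite{R1} gave another proof within geometric invariant theory, by means of well-covering pairs. He also treated general branching problems and showed that (B) is irredundant; we do not reprove these further results. For surveys, see \cite{Br} and \cite{Ku}.

The works closest to ours are differential geometric. The study of the critical points and the Hessian of the squared norm of a moment map is due to Kirwan \cite{Ki} and Ness \cite{N}. Paradan \cite{Pa} starts, as we do, from the minimum of this function, and constructs Ressayre's pairs on general K\"ahler manifolds. He relies on the Kirwan--Ness stratification and on the local and global convexity theorems. Vergne--Walter \cite{VW} obtain transversality from the Hessian of one component of the moment map, at a point lying over a facet of the moment cone. They use the polyhedrality of that cone, and do not obtain intersection number one. Variational arguments for this problem go back to Horn \cite{Ho}, and the idea of deducing intersection number one from the uniqueness of a maximizer is in \cite{Be} and \cite{KLM}.

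Our contribution is the direct argument of Subsections \ref{shortest} and \ref{proofmain}. It reads both transversality and intersection number one off a single minimizing tuple. It works with a maximal parabolic from the outset, and needs no rationality, regularity or genericity assumption.

The remaining ingredients are known, and we include their proofs so that no result of \cite{BK} is assumed. Lemma \ref{rayleigh}(a) and the proof of necessity are the Rayleigh trace argument of Hersch--Zwahlen \cite{HZ}, Helmke--Rosenthal \cite{HR} and others (see \cite{Fu2}). The results of Section \ref{levi} are from \cite[\S\S5, 6, 8]{BK}, and we prove them by counting dimensions in a filtration, as in \cite{RR} and \cite{R2}. The passage to invariants in Subsection \ref{tensor} is the argument of Kempf--Ness \cite{KN} and Mumford \cite[Appendix]{N}.

\section{Notation and Preliminaries on Schubert Varieties in $G/P$}\label{notation}

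Nothing in the theorems changes on passing to a finite cover, so we take $G$ simply connected. Fix a Borel subgroup $B$ and a maximal torus $H\subset B$, with Weyl group $W$. Gothic letters denote Lie algebras, and $ga$ stands for $(\operatorname{Ad}g)a$. Let $\fh_{\mathbb R}$ be the real span of the coroots and $\fh_+$ its closed dominant chamber. We choose $K$ so that $\fh_{\mathbb R}\subset i\fk$, and we represent the elements of $W$ in $K$. Each $K$-orbit in $i\fk$ meets $\fh_+$ exactly once. Multiplication by $i$ turns these orbits into the orbits in $\fk$ used in \cite{BK}.

Let $(\,,)$ be the Killing form, and put $(a+ib)^\dagger=-a+ib$ for $a,b\in\fk$. Then $[a,b]^\dagger=[b^\dagger,a^\dagger]$ for all $a,b\in\fg$, and $\fg_\beta^\dagger=\fg_{-\beta}$ for every root $\beta$. The formula $\langle a,b\rangle=(a,b^\dagger)$ defines a $K$-invariant Hermitian inner product on $\fg$, which agrees with the Killing form on $i\fk$. We also give each irreducible $G$-module $V(\nu)$ a $K$-invariant Hermitian inner product. In all these spaces, $i\fk$ acts by self-adjoint operators and distinct weight spaces are orthogonal.

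{\it Throughout, $P\supset B$ is a maximal parabolic subgroup.} Let $U$ be its unipotent radical and $L\supset H$ its Levi subgroup, with Weyl group $W_P$. Let $R(\fu)$ be the set of roots of $\fu$. It contains exactly one simple root $\alpha_P$, whose fundamental weight is $\omega_P$. Let $x_P\in\fh_{\mathbb R}$ be the element on which $\alpha_P$ is $1$ and the other simple roots vanish. It is fixed by $L$, and $\beta(x_P)$ is a positive integer for each $\beta\in R(\fu)$.

Write $W^P$ for the set of shortest representatives of $W/W_P$. For $w\in W^P$, let
\[
\Lambda_w=w^{-1}BwP/P
\]
be the orbit of the base point $\dot e\in G/P$ under $w^{-1}Bw$. The classes $[\bL_w]$ of the closures form a basis of $H^*(G/P,\mathbb Z)$.

The Killing form identifies the cotangent space $(\fg/\fp)^*$ at $\dot e$ with the $P$-module $\fu$. The tangent space of $\Lambda_w$ at $\dot e$ is the image of $w^{-1}\fb$, so its conormal space is
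\begin{equation}\label{conormal}
N_w=\bigoplus_{\beta\in R(\fu),\ w\beta>0}\fg_\beta .
\end{equation}
Hence, for $p_1,\dots,p_s\in P$, the equality
\begin{equation}\label{direct}
\fu=p_1N_{w_1}\oplus\dots\oplus p_sN_{w_s}
\end{equation}
holds if and only if the varieties $p_j\Lambda_{w_j}$ are transverse at $\dot e$ and their codimensions add up to $\dim G/P$.

\begin{definition}[{\cite[\S3]{BK}}]
A tuple $(w_1,\dots,w_s)\in(W^P)^s$ is {\it $L$-movable} if \eqref{direct} holds for some $(p_1,\dots,p_s)\in L^s$. The condition is Zariski open, so it then holds for generic elements of $L^s$.
\end{definition}

We use the following standard facts. In the first three, $g_1,\dots,g_s\in G$.
\begin{enumerate}
\item[(I$_1$)] If $\prod_j[\bL_{w_j}]\ne0$, then $\bigcap_j g_j\bL_{w_j}\neq\emptyset$ \cite[\S8.1]{Fu1}.
\item[(I$_2$)] Suppose that the codimensions of the $\Lambda_{w_j}$ add up to $\dim G/P$. If $\bigcap_j g_j\bL_{w_j}$ is a single point, and the cells $g_j\Lambda_{w_j}$ pass through it transversally, then $\prod_j[\bL_{w_j}]=[\bL_e]$ \cite[\S8.2]{Fu1}.
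\item[(I$_3$)] Under the same assumption on the codimensions, for generic $g_j$ the intersection $\bigcap_j g_j\Lambda_{w_j}$ is transverse and equals $\bigcap_j g_j\bL_{w_j}$ \cite{Kle}.
\item[(I$_4$)] Put $w^\vee=w_oww_o^P$, where $w_o$ and $w_o^P$ are the longest elements of $W$ and $W_P$. Then $w^\vee\in W^P$, and the bases $([\bL_w])$ and $([\bL_{w^\vee}])$ are dual under the intersection pairing \cite[\S2]{Ku}.
\end{enumerate}

\section{$L$-movability and the Deformed Product}\label{levi}

This section translates the condition in (B) into the language of $L$-movability. For $w\in W^P$, put
\[
d(w)=\operatorname{trace}\bigl(\ad x_P|_{N_w}\bigr)=\sum_{\beta\in R(\fu),\ w\beta>0}\beta(x_P).
\]
This is the number $\chi_w(x_P)$ of \cite{BK}. Note that $N_e=\fu$.

\begin{definition}[{\cite[\S6]{BK}}]
Write $[\bL_u]\cdot[\bL_v]=\sum_w c^w_{u,v}[\bL_w]$. The bilinear product $\odot_0$ is given by
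\[
[\bL_u]\odot_0[\bL_v]=\sum_{w:\ d(w)=d(u)+d(v)}c^w_{u,v}[\bL_w].
\]
\end{definition}

\begin{proposition}\label{numerical}
If $\prod_j[\bL_{w_j}]$ is a nonzero multiple of $[\bL_e]$, then $\sum_j d(w_j)\le d(e)$. Equality holds if and only if $(w_1,\dots,w_s)$ is $L$-movable.
\end{proposition}

\begin{proof}
By (I$_1$) and (I$_3$), some translates $g_j\Lambda_{w_j}$ meet transversally at a point, which we move to $\dot e$. Since $\Lambda_{w_j}$ is an orbit of $w_j^{-1}Bw_j$, we can multiply $g_j$ on the right by an element of this group to get an element $p_j\in P$. Then \eqref{direct} holds.

For $m\ge1$, let $\fu_m$ be the $m$-eigenspace of $\ad x_P$, and let $\fu_{\ge m}=\fu_m\oplus\fu_{m+1}\oplus\cdots$. As $P$ preserves $\fu_{\ge m}$, we have
\begin{equation}\label{filtered}
\bigoplus_j p_j(N_{w_j}\cap\fu_{\ge m})\subset\fu_{\ge m}.
\end{equation}
Now $d(w)=\sum_{m\ge1}\dim(N_w\cap\fu_{\ge m})$. Taking dimensions in \eqref{filtered} and summing over $m$ gives the inequality.

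If equality holds, then every inclusion \eqref{filtered} is an equality. Let $l_j\in L$ be the Levi component of $p_j$. Since $U$ acts trivially on $\fu_{\ge m}/\fu_{\ge m+1}$, we get $\fu_m=\sum_j l_j(N_{w_j}\cap\fu_m)$ for all $m$. Thus $\fu=\sum_j l_jN_{w_j}$, and this sum is direct for reasons of dimension.

Conversely, if $\fu=\bigoplus_j l_jN_{w_j}$ with $l_j\in L$, then equality follows by taking the trace of $\ad x_P$, which commutes with the $l_j$.
\end{proof}

\begin{corollary}\label{dictionary}
The product $\odot_0$ is associative. Moreover, $[\bL_{w_1}]\odot_0\cdots\odot_0[\bL_{w_s}]=[\bL_e]$ if and only if $\prod_j[\bL_{w_j}]=[\bL_e]$ and $(w_1,\dots,w_s)$ is $L$-movable.
\end{corollary}

\begin{proof}
The element $w_o^P$ permutes $R(\fu)$ and fixes $x_P$, while $w_o$ exchanges the positive and negative roots. Hence $d(w^\vee)=d(e)-d(w)$. If $c^w_{u,v}\ne0$, then by (I$_4$) the proposition applies to $(u,v,w^\vee)$, and it gives $d(w)\ge d(u)+d(v)$.

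So $d$ defines a decreasing filtration of the cohomology ring, and $\odot_0$ is the product of the associated graded ring. In particular it is associative, and the $s$-fold $\odot_0$-product consists of those terms of the cup product for which $d(w)=\sum_jd(w_j)$. The cup product is homogeneous, and $[\bL_e]$ spans the top degree. Therefore the $\odot_0$-product equals $[\bL_e]$ exactly when the cup product equals $[\bL_e]$ and $\sum_jd(w_j)=d(e)$. Now apply the proposition again.
\end{proof}

\section{Solution of the Eigenvalue Problem}

\subsection{Principal criterion}

\begin{theorem}\label{main}
Let $s\ge1$ and $h_1,\dots,h_s\in\fh_+$. The following conditions are equivalent. In {\rm (b)--(d)}, $P$ runs over the standard maximal parabolics and $(w_1,\dots,w_s)$ over $(W^P)^s$.
\begin{enumerate}
\item[\rm (a)] There are $k_j\in Kh_j$ with $\sum_jk_j=0$.
\item[\rm (b)] Inequality \eqref{ineq} holds whenever $\prod_j[\bL_{w_j}]\ne0$.
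\item[\rm (c)] Inequality \eqref{ineq} holds whenever $\prod_j[\bL_{w_j}]=[\bL_e]$ and $(w_1,\dots,w_s)$ is $L$-movable.
\item[\rm (d)] Inequality \eqref{ineq} holds whenever $[\bL_{w_1}]\odot_0\cdots\odot_0[\bL_{w_s}]=[\bL_e]$.
\end{enumerate}
\end{theorem}

We prove this in Subsection \ref{proofmain}, after two lemmas.

\subsection{Rayleigh quotients on $G/P$}

Let $v_+$ be a highest weight vector of $V(\omega_P)$. The stabilizer of the line $\mathbb Cv_+$ is $P$. For $k\in i\fk$, define a continuous real function on $G/P$ by
\[
f_k(gP)=\frac{\langle k\cdot gv_+,\,gv_+\rangle}{\|gv_+\|^2}.
\]
It depends linearly on $k$, and $f_{gk}(gz)=f_k(z)$ for $g\in K$ and $z\in G/P$.

\begin{lemma}\label{rayleigh}
{\rm (a)} Let $k=gw^{-1}h$, where $g\in K$, $w\in W^P$ and $h\in\fh_+$. Then
\[
f_k(z)\ge f_k(g\dot e)=\omega_P(w^{-1}h)\qquad\text{for all }z\in g\bL_w.
\]

{\rm (b)} Let $\xi\in\fh_+$ with $\alpha_P(\xi)>0$. Then $f_\xi(\dot e)=\omega_P(\xi)>0$, and $f_\xi(z)<f_\xi(\dot e)$ for all $z\ne\dot e$.
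\end{lemma}

\begin{proof}
(a) By equivariance we may take $g=w$, so that $k=h$ and $g\Lambda_w=BwP/P$. The vector $wv_+$ is an eigenvector of $h$ with eigenvalue $c=\omega_P(w^{-1}h)$. Since $h$ is dominant, the sum of its eigenspaces with eigenvalues $\ge c$ is stable under $B$. So $f_h\ge c$ on $BwP/P$, and hence on its closure.

(b) Among the negative simple root spaces, only $\fg_{-\alpha_P}$ acts nontrivially on $v_+$. So every weight other than $\omega_P$ is obtained from $\omega_P-\alpha_P$ by subtracting zero or more simple roots. Therefore $\omega_P(\xi)$ is the largest eigenvalue of $\xi$ on $V(\omega_P)$, and its eigenspace is $\mathbb Cv_+$. This eigenvalue is positive because $\xi$ has trace zero and $\dim V(\omega_P)>1$.
\end{proof}

\subsection{Shortest sums}\label{shortest}

\begin{lemma}\label{test}
Let $(k_1,\dots,k_s)$ minimize $\|k_1+\dots+k_s\|^2$ on $Kh_1\times\dots\times Kh_s$. Assume that $\xi=\sum_jk_j$ lies in $\fh_+$ and that $\alpha_P(\xi)>0$. Then each $k_j$ lies in $\fl$, and
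\[
\fu=E_1\oplus\dots\oplus E_s,
\]
where $E_j$ is the sum of the eigenspaces of $\ad k_j|_\fu$ with strictly positive eigenvalues.
\end{lemma}

\begin{proof}
For $a_1,\dots,a_s\in\fk$ and real $t$, the invariance of the Killing form gives
\begin{align*}
\Bigl\|\sum_je^{t\ad a_j}k_j\Bigr\|^2
&=\|\xi\|^2+2t\sum_j\bigl(a_j,[k_j,\xi]\bigr)\\
&\quad+t^2\Bigl(\Bigl\|\sum_j[k_j,a_j]\Bigr\|^2-\sum_j\bigl([\xi,a_j],[k_j,a_j]\bigr)\Bigr)+O(t^3).
\end{align*}

The coefficient of $t$ vanishes for all choices of the $a_j$. Since $[k_j,\xi]$ lies in $\fk$, where the Killing form is definite, we get $[k_j,\xi]=0$. For $\beta\in R(\fu)$ we have $\beta(\xi)\ge\alpha_P(\xi)>0$, so the centralizer of $\xi$ is contained in $\fl$. Thus $k_j\in\fl$. Consider the self-adjoint operators
\[
A_j=\ad k_j|_\fu,\qquad A=\ad\xi|_\fu=A_1+\dots+A_s.
\]
The operator $A$ is positive definite and commutes with each $A_j$.

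The coefficient of $t^2$ is nonnegative. Take $a_j=n_j-n_j^\dagger$ with $n_j\in\fu$, so that
\[
[k_j,a_j]=A_jn_j+(A_jn_j)^\dagger,\qquad[\xi,a_j]=An_j+(An_j)^\dagger.
\]
Since $(n+n^\dagger,m+m^\dagger)=2\re\langle n,m\rangle$ for $n,m\in\fu$, we obtain
\begin{equation}\label{second}
\sum_j\re\langle An_j,A_jn_j\rangle\le\Bigl\|\sum_jA_jn_j\Bigr\|^2\qquad\text{for all }n_1,\dots,n_s\in\fu.
\end{equation}

Since $A_j$ is invertible on $E_j$, any linear relation among the $E_j$ can be written as $\sum_jA_jn_j=0$ with $n_j\in E_j$. The right side of \eqref{second} is then zero. On $E_j$, the operators $A$ and $A_j$ commute and are both positive definite. Diagonalizing them simultaneously, we see that $\langle An_j,A_jn_j\rangle>0$ unless $n_j=0$. So all the $n_j$ vanish, and the sum of the $E_j$ is direct.

Finally, let $n\in\fu$ be orthogonal to every $E_j$. Then $\langle A_jn,n\rangle\le0$ for each $j$. Summing over $j$ gives $\langle An,n\rangle\le0$, so $n=0$. Hence the $E_j$ span $\fu$.
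\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Clearly (b) implies (c). By Corollary \ref{dictionary}, (c) and (d) are the same system of inequalities.

\medskip
{\bf Proof of (a)$\Rightarrow$(b).} Write $k_j=g_jw_j^{-1}h_j$ with $g_j\in K$. By (I$_1$), there is a point $z\in\bigcap_jg_j\bL_{w_j}$. Lemma \ref{rayleigh}(a) gives
\[
\sum_j\omega_P(w_j^{-1}h_j)\le\sum_jf_{k_j}(z)=0.
\]

{\bf Proof of (c)$\Rightarrow$(a).} Suppose that (a) fails. By compactness, there are $k_j\in Kh_j$ for which $\xi=\sum_jk_j$ has minimal norm. After conjugating all the $k_j$ by one element of $K$, we have $\xi\in\fh_+$. Since $\xi\ne0$, there is a $P$ with $\alpha_P(\xi)>0$. So Lemma \ref{test} applies.

We first identify the $E_j$ with conormal spaces. As $k_j\in\fl\cap i\fk$, we can write $k_j=l_jy_j$ with $l_j\in K\cap L$ and $y_j\in\fh_{\mathbb R}$. The sign of each root on $y_j-\epsilon x_P$ is constant for small $\epsilon>0$. Hence there is a $w_j\in W$ such that
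\begin{equation}\label{chamber}
w_j(y_j-\epsilon x_P)\in\fh_+\qquad\text{for all small }\epsilon>0.
\end{equation}
Any $\sigma\in W_P$ is represented in $K\cap L$ and fixes $x_P$. We may therefore replace $(l_j,y_j,w_j)$ by $(l_j\sigma,\sigma^{-1}y_j,w_j\sigma)$, and so arrange that $w_j\in W^P$. Letting $\epsilon\to0$ in \eqref{chamber} gives $w_jy_j\in\fh_+\cap Kh_j=\{h_j\}$. Thus
\begin{equation}\label{position}
k_j=l_jw_j^{-1}h_j.
\end{equation}
For $\beta\in R(\fu)$, the root $w_j\beta$ takes the value $\beta(y_j)-\epsilon\beta(x_P)$ on the dominant element \eqref{chamber}. This value is positive if $\beta(y_j)>0$, and negative otherwise. So $w_j\beta>0$ exactly when $\beta(y_j)>0$. By \eqref{conormal}, this says that $E_j=l_jN_{w_j}$. Lemma \ref{test} now reads
\begin{equation}\label{movable}
\fu=l_1N_{w_1}\oplus\dots\oplus l_sN_{w_s}.
\end{equation}
In particular, $(w_1,\dots,w_s)$ is $L$-movable.

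Next, let $z$ be any point of $\bigcap_jl_j\bL_{w_j}$. Since $l_j\dot e=\dot e$, equation \eqref{position} and Lemma \ref{rayleigh}(a) give
\[
f_\xi(z)=\sum_jf_{k_j}(z)\ge\sum_jf_{k_j}(\dot e)=f_\xi(\dot e).
\]
By Lemma \ref{rayleigh}(b), $z=\dot e$. So the closed varieties $l_j\bL_{w_j}$ meet only at $\dot e$. By \eqref{movable} and (I$_2$), it follows that $\prod_j[\bL_{w_j}]=[\bL_e]$.

The tuple $(w_1,\dots,w_s)$ therefore occurs in (c). But Lemma \ref{rayleigh} also gives
\[
\sum_j\omega_P(w_j^{-1}h_j)=\sum_jf_{k_j}(\dot e)=f_\xi(\dot e)>0.
\]
Hence (c) fails. \qed

\begin{remark}
(a) The proof that (a), (b) and (c) are equivalent uses nothing from Section \ref{levi}. From intersection theory it uses only (I$_1$) and (I$_2$).

(b) The tuples satisfying (a) form a convex rational polyhedral cone. Here this is a consequence of the proof and not an input to it.
\end{remark}

\subsection{Invariants in tensor products}\label{tensor}

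For a dominant integral weight $\nu$, let $\mathcal L(\nu)$ be the Borel--Weil line bundle on $G/B$, whose space of sections is $V(\nu)^*$.

\begin{theorem}\label{invariants}
Let $\nu_1,\dots,\nu_s$ be dominant integral weights, and put $\mathbb L=\mathcal L(\nu_1)\boxtimes\dots\boxtimes\mathcal L(\nu_s)$. The following conditions are equivalent.
\begin{enumerate}
\item[\rm (i)] $H^0((G/B)^s,\mathbb L^N)^G\ne0$ for some integer $N>0$.
\item[\rm (ii)] $\sum_j\nu_j(w_jx_P)\le0$ for all $P$ and all $L$-movable $(w_1,\dots,w_s)$ with $\prod_j[\bL_{w_j}]=[\bL_e]$.
\item[\rm (iii)] The same inequality holds for all $P$ and all $(w_1,\dots,w_s)$ with $[\bL_{w_1}]\odot_0\cdots\odot_0[\bL_{w_s}]=[\bL_e]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define $h_j\in\fh_+$ by $(h_j,\cdot)=\nu_j$ on $\fh$. Then $\nu_j(w_jx_P)=(x_P,w_j^{-1}h_j)$, and $(x_P,\cdot)$ is a positive multiple of $\omega_P$. So (ii) and (iii) are conditions (c) and (d) of Theorem \ref{main}. It remains to show that (i) is equivalent to (a).

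Let $v_j\in V(\nu_j)$ be a unit highest weight vector, and put
\[
Y=\{c\,g_1v_1\otimes\dots\otimes g_sv_s:\ c\in\mathbb C,\ g_j\in K\}\subset V(\nu_1)\otimes\dots\otimes V(\nu_s).
\]
Since $G=KB$, this is the closed affine cone over the $G^s$-orbit of the highest weight line. By the Borel--Weil theorem, the degree $N$ part of $\mathbb C[Y]$ is $H^0((G/B)^s,\mathbb L^N)$. We have $\langle k\cdot v_j,v_j\rangle=(k,h_j)$ for all $k\in\fg$, as one checks on $\fh$ and on each root space. Hence, for $\psi=c\,g_1v_1\otimes\dots\otimes g_sv_s\in Y$ and the diagonal action of $k\in i\fk$,
\begin{equation}\label{moment}
\langle k\cdot\psi,\psi\rangle=\|\psi\|^2\Bigl(k,\sum_jg_jh_j\Bigr).
\end{equation}

Suppose that $F\in\mathbb C[Y]$ is a nonzero homogeneous $G$-invariant of positive degree. The set $\{F=1\}$ is nonempty, closed and $G$-stable, and it does not contain $0$. Let $\psi$ be a shortest vector in it. Differentiating $\|\exp(tk)\psi\|^2$ at $t=0$ shows that \eqref{moment} vanishes for all $k\in i\fk$. So $\sum_jg_jh_j=0$.

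Conversely, suppose that $\sum_jg_jh_j=0$ with $g_j\in K$, and put $\psi=g_1v_1\otimes\dots\otimes g_sv_s$. For $k\in i\fk$, the inequality $e^{2t}\ge1+2t$ and \eqref{moment} give
\[
\|\exp(k)\psi\|^2=\langle\exp(2k)\psi,\psi\rangle\ge1+2\langle k\cdot\psi,\psi\rangle=1.
\]
Since $G=K\exp(i\fk)$, the closure of $G\psi$ does not contain $0$. (Orbits are constructible, so their classical and Zariski closures agree.) For a reductive group acting on an affine variety, disjoint closed stable subsets are separated by an invariant function \cite[Corollary 1.2]{MFK}. So some invariant in $\mathbb C[Y]$ vanishes at $0$ but not at $\psi$. One of its homogeneous components of positive degree is nonzero, which gives (i).
\end{proof}

\section{The Example of $\SL(n)$}

For $G=\SL(n)$, the $k_j$ are traceless Hermitian matrices with decreasing spectra $h_j$. Suppose that a shortest sum $\xi=\operatorname{diag}(\xi_1\ge\dots\ge\xi_n)$ is nonzero. Choosing $P$ amounts to choosing $r$ with $\xi_r>\xi_{r+1}$, and $G/P$ is the Grassmannian of $r$-planes in $\mathbb C^n$. The value of $f_k$ at a plane is the trace of the compression of $k$ to that plane.

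By Lemma \ref{test}, each $k_j$ is block diagonal, with blocks of sizes $r$ and $n-r$. Let $I_j\subset\{1,\dots,n\}$ record the positions in $h_j$ of the eigenvalues of the first block. The perturbation in \eqref{chamber} settles ties by listing the eigenvalues of the second block first. The proof shows that the Schubert classes indexed by $I_1,\dots,I_s$ have intersection number one, and that
\[
\sum_j\sum_{m\in I_j}(h_j)_m=\xi_1+\dots+\xi_r>0.
\]

For $n=2$, write $h_j=\operatorname{diag}(t_j,-t_j)$ and suppose that $t_1>t_2+\dots+t_s$. A shortest sum is given by $k_1=h_1$ and $k_j=-h_j$ for $j>1$. Then $E_1=\fu$ and the other $E_j$ are zero. The Schubert varieties are a point and $s-1$ copies of $\mathbb P^1$, and the violated inequality is the polygon inequality $t_1\le t_2+\dots+t_s$.

\begin{thebibliography}{MFK}

\bibitem[Be]{Be} P. Belkale, Local systems on $\mathbb P^1-S$ for $S$ a finite set, {\it Compositio Math.} {\bf 129} (2001), 67--86.

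\bibitem[BK]{BK} P. Belkale and S. Kumar, Eigenvalue problem and a new product in cohomology of flag varieties, {\it Invent. Math.} {\bf 166} (2006), 185--228.

\bibitem[BS]{BS} A. Berenstein and R. Sjamaar, Coadjoint orbits, moment polytopes, and the Hilbert--Mumford criterion, {\it J. Amer. Math. Soc.} {\bf 13} (2000), 433--466.

\bibitem[Br]{Br} M. Brion, Restriction de repr\'esentations et projections d'orbites coadjointes [d'apr\`es Belkale, Kumar et Ressayre], S\'eminaire Bourbaki, Exp. 1043, {\it Ast\'erisque} {\bf 352} (2013), 1--33.

\bibitem[Fu1]{Fu1} W. Fulton, {\it Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[Fu2]{Fu2} W. Fulton, Eigenvalues, invariant factors, highest weights, and Schubert calculus, {\it Bull. Amer. Math. Soc.} {\bf 37} (2000), 209--249.

\bibitem[HR]{HR} U. Helmke and J. Rosenthal, Eigenvalue inequalities and Schubert calculus, {\it Math. Nachr.} {\bf 171} (1995), 207--225.

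\bibitem[HZ]{HZ} J. Hersch and B. Zwahlen, \'Evaluations par d\'efaut pour une somme quelconque de valeurs propres $\gamma_k$ d'un op\'erateur $C=A+B$ \`a l'aide de valeurs propres $\alpha_i$ de $A$ et $\beta_j$ de $B$, {\it C. R. Acad. Sci. Paris} {\bf 254} (1962), 1559--1561.

\bibitem[Ho]{Ho} A. Horn, Eigenvalues of sums of Hermitian matrices, {\it Pacific J. Math.} {\bf 12} (1962), 225--241.

\bibitem[KLM]{KLM} M. Kapovich, B. Leeb and J. Millson, Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity, {\it J. Differential Geom.} {\bf 81} (2009), 297--354.

\bibitem[KN]{KN} G. Kempf and L. Ness, The length of vectors in representation spaces, in {\it Algebraic Geometry}, Lecture Notes in Math. {\bf 732}, Springer, 1979, 233--243.

\bibitem[Ki]{Ki} F. Kirwan, {\it Cohomology of Quotients in Symplectic and Algebraic Geometry}, Princeton University Press, 1984.

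\bibitem[Kle]{Kle} S. Kleiman, The transversality of a general translate, {\it Compositio Math.} {\bf 28} (1974), 287--297.

\bibitem[Kly]{Kly} A. Klyachko, Stable bundles, representation theory and Hermitian operators, {\it Selecta Math.} {\bf 4} (1998), 419--445.

\bibitem[Ku]{Ku} S. Kumar, A survey of the additive eigenvalue problem (with an appendix by M. Kapovich), {\it Transform. Groups} {\bf 19} (2014), 1051--1148.

\bibitem[MFK]{MFK} D. Mumford, J. Fogarty and F. Kirwan, {\it Geometric Invariant Theory}, 3rd ed., Springer, 1994.

\bibitem[N]{N} L. Ness, A stratification of the null cone via the moment map (with an appendix by D. Mumford), {\it Amer. J. Math.} {\bf 106} (1984), 1281--1329.

\bibitem[Pa]{Pa} P.-E. Paradan, Ressayre's pairs in the K\"ahler setting, {\it Internat. J. Math.} {\bf 32} (2021); arXiv:1912.10925.

\bibitem[R1]{R1} N. Ressayre, Geometric invariant theory and the generalized eigenvalue problem, {\it Invent. Math.} {\bf 180} (2010), 389--441.

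\bibitem[R2]{R2} N. Ressayre, Distributions on homogeneous spaces and applications, arXiv:1709.09406.

\bibitem[RR]{RR} N. Ressayre and E. Richmond, Branching Schubert calculus and the Belkale--Kumar product on cohomology, {\it Proc. Amer. Math. Soc.} {\bf 139} (2011), 835--848.

\bibitem[VW]{VW} M. Vergne and M. Walter, Inequalities for moment cones of finite-dimensional representations, {\it J. Symplectic Geom.} {\bf 15} (2017), 1209--1250.

\end{thebibliography}
\end{document}
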